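\documentclass[11pt]{iopart}
\usepackage{iopams}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\pa}{\partial}
\providecommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Projection of complexified coherent states]{A short proof of the projection theorem for complexified coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Graefe and Schubert states that a Gaussian coherent state with complex centre $z$ is an explicit multiple of the state with real centre $\Re z+J\Im z$, where $J$ is the complex structure defined by the width matrix $B$. A short proof is given. It starts from the identity $AJ=\ui A$ for the matrix $A=(I,-B)$, which shows that the phases of the two states have the same gradient. Their constant difference is then read off at the midpoint of the two positions, where the quadratic terms cancel. The same identity yields the equivalence of the complex Hamiltonian dynamics and the real Ehrenfest dynamics for non-Hermitian quadratic Hamiltonians, with the equation for the metric appearing as a consequence of the equation for the centre.
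\end{abstract}

\section{Introduction}
A Gaussian wave packet evolving under a non-Hermitian quadratic Hamiltonian can be described in two ways. The method of Hepp and Heller \cite{Hep74,Hel75} moves its centre along a Hamiltonian trajectory, which is now complex. The expectation values of momentum and position, however, are real, and they follow a Hamiltonian flow corrected by a gradient term with a time dependent metric \cite{GS11}. Graefe and Schubert \cite{GS12} showed that the second motion is a projection of the first. Their result rests on a projection theorem \cite[Theorem 2.1]{GS12}, which gives the real centre, the amplitude and the Wigner function of a state with a complex centre. We give a simpler proof of this theorem, and of the equivalence of the two dynamics.

That a Gaussian has a whole affine space of complex centres was observed by Huber, Heller and Littlejohn \cite{HH87,HHL88}, see also \cite{PVT16}. The proof in \cite{GS12} finds the real one by minimising the imaginary part of the phase. It splits the gradient of the phase into real and imaginary parts, solves for position and momentum, compares the solutions with the blocks of $J$, and recombines them to compute the amplitude. Lasser, Schubert and Troppmann \cite[Theorem 3.12]{LST18} later recovered the real centre from Hagedorn's ladder operators \cite{Hag98}. Their argument uses the projections onto a positive Lagrangian subspace and its conjugate, which they first construct from normalised Lagrangian frames.

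The proof below needs no minimisation, no solution of a linear system and no symplectic linear algebra. The relation between the two states follows from one matrix product, $AJ=\ui A$, and one evaluation at a midpoint. The identity itself is not new. It is the classical relation between a period matrix and a complex structure \cite{BL04}, and it is equivalent to the description of the kernel of the projection that is derived in \cite{GS12} after the theorem, by a separate computation. Our point is that it can be checked in one line beforehand, and that it then replaces the calculations in both the static and the dynamical problem.

The paper is organised in two parts. Section \ref{sec:static} contains the statement and the complete proof of the projection theorem. In section \ref{sec:dyn} we apply the same identity to the classical and the quantum time evolution. No result of \cite{GS12} is assumed.

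\section{Complex centres and their projection}\label{sec:static}
Let us first fix the notation, which follows \cite{GS12}. The product $a\cdot b=\sum_j a_jb_j$ is bilinear also for complex vectors. Let $B=X+\ui Y$, where $X$ and $Y$ are real symmetric $n\times n$ matrices and $Y>0$. The coherent state with centre $z=(p,q)\in\C^n\times\C^n$ is the function of $x\in\R^n$ given by
\begin{equation}\label{eq:state}
\psi_z^B(x)=\frac{(\det Y)^{1/4}}{(\pi\hbar)^{n/4}}\,\ue^{\frac{\ui}{\hbar}\phi_z(x)}\,,\qquad
\phi_z(x)=p\cdot(x-q)+\frac12(x-q)\cdot B(x-q)\,.
\end{equation}
The metric associated with $B$ is the real symmetric matrix $G$ with quadratic form
\begin{equation}\label{eq:G}
(v,u)\cdot G(v,u)=(v-Xu)\cdot Y^{-1}(v-Xu)+u\cdot Yu\,,
\end{equation}
and the complex structure is
\begin{equation}\label{eq:J}
J:=-\Omega G=\begin{pmatrix}-XY^{-1}&Y+XY^{-1}X\\-Y^{-1}&Y^{-1}X\end{pmatrix}\,,\qquad
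\Omega=\begin{pmatrix}0&-I\\I&0\end{pmatrix}\,.
\end{equation}
It defines the projection $P_J(z):=\Re z+J\Im z$ onto real phase space. Finally, the Wigner function of a state $\psi$ at a real point $z'=(p',q')$ is
\begin{equation}\label{eq:defW}
W(z')=\frac{1}{(\pi\hbar)^n}\int_{\R^n}\psi(q'+y)\,\overline{\psi(q'-y)}\,\ue^{-\frac{2\ui}{\hbar}p'\cdot y}\,\ud y\,.
\end{equation}
With these definitions the projection theorem reads as follows.

\begin{thm}[Graefe and Schubert]\label{thm:proj}
Let $z=(p,q)\in\C^n\times\C^n$ and $Z=(P,Q)=P_J(z)$. Then
\begin{equation}\label{eq:proj}
\psi_z^B=\ue^{\frac{\ui}{\hbar}\sigma(z,Z)}\,\psi_Z^B\,,\qquad \sigma(z,Z)=\frac12(P+p)\cdot(Q-q)\,,
\end{equation}
and the Wigner function of $\psi_z^B$ is
\begin{equation}\label{eq:W}
W(z')=\frac{\ue^{-2\Im\sigma(z,Z)/\hbar}}{(\pi\hbar)^n}\,\ue^{-\frac1\hbar(z'-Z)\cdot G(z'-Z)}\,.
\end{equation}
\end{thm}

The idea is that the gradient of the phase depends on the centre only through
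\begin{equation}
Az:=p-Bq\,,\qquad A=(I,\,-B)\,,
\end{equation}
and that $A$ does not distinguish $J$ from $\ui$.

\begin{proof}
Since $(B-X)Y^{-1}=\ui I$, multiplying \eqref{eq:J} by $A$ gives
\begin{equation}\label{eq:key}
AJ=\big((B-X)Y^{-1},\;Y-(B-X)Y^{-1}X\big)=(\ui I,\;Y-\ui X)=\ui A\,.
\end{equation}
Hence $AZ=Az$. As $\nabla\phi_z(x)=Az+Bx$, the polynomial $\phi_z-\phi_Z$ is constant on $\C^n$. At the midpoint $x=\frac12(q+Q)$ we have $x-q=-(x-Q)=\frac12(Q-q)$, so the quadratic terms cancel and the linear terms leave $\sigma(z,Z)$. This proves \eqref{eq:proj}.

Formula \eqref{eq:W} is thereby reduced to the standard case of a real centre \cite{Lit86}, which we include for completeness. With $(v,u)=z'-Z$ and $\eta=v-Xu$, the integral in \eqref{eq:defW} for $\psi_Z^B$ is the Fourier transform of a normalised Gaussian,
\begin{equation}
\frac{(\det Y)^{1/2}}{(\pi\hbar)^{n/2}}\int_{\R^n}\ue^{-\frac1\hbar[u\cdot Yu+y\cdot Yy+2\ui\eta\cdot y]}\,\ud y
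=\ue^{-\frac1\hbar[u\cdot Yu+\eta\cdot Y^{-1}\eta]}\,,
\end{equation}
and the last bracket is \eqref{eq:G}.
\end{proof}

Let us note what else \eqref{eq:key} says about the geometry. If $p=Bq$ with $p$ and $q$ real, then $Yq=0$ and so $p=q=0$. Thus $A$ is injective on real vectors, and
\begin{equation}\label{eq:char}
P_J(z)\ \text{is the only real solution $Z$ of}\ AZ=Az\,.
\end{equation}
In particular the kernel of $P_J$ is the space found in \cite{HH87,HHL88},
\begin{equation}
L_B:=\ker A=\{(Bq,q)\,;\,q\in\C^n\}\,.
\end{equation}
Two states $\psi_z^B$ and $\psi_w^B$ are proportional exactly when their phases have the same gradient, that is, when $z-w\in L_B$. Finally, $AJ^2=-A$ and injectivity give the first of the relations
\begin{equation}\label{eq:rules}
J^2=-I\,,\qquad J\Omega=G^{-1}\,,\qquad P_J(\ui z)=JP_J(z)\,,
\end{equation}
and the other two follow from it by $G=\Omega J$ and the definition of $P_J$.

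\section{Complex and real dynamics for quadratic Hamiltonians}\label{sec:dyn}
We now consider the Hamilton function
\begin{equation}
\cH(z)=\frac12z\cdot Hz\,,\qquad H=\begin{pmatrix}H_{pp}&H_{pq}\\H_{qp}&H_{qq}\end{pmatrix}\,,
\end{equation}
where $H$ is complex symmetric and depends continuously on $t\geq0$. No sign is assumed for $\Im H$. The complex description of a wave packet uses the equations
\begin{align}
\dot z&=\Omega Hz\,,\label{eq:z}\\
\dot B&=-H_{qq}-H_{qp}B-BH_{pq}-BH_{pp}B\,,\label{eq:B}
\end{align}
whereas the real description of \cite{GS11} uses
\begin{align}
\dot Z&=\Omega\Re H\,Z+G^{-1}\Im H\,Z\,,\label{eq:Z}\\
\dot G&=\Re H\,\Omega G-G\Omega\Re H-\Im H+G\Omega^T\Im H\,\Omega G\,.\label{eq:Gdot}
\end{align}
We fix a symmetric initial value $B_0$ with $\Im B_0>0$. Equation \eqref{eq:B} is an ordinary differential equation on the symmetric matrices, so there is a maximal interval $[0,T)$, with $T>0$, on which its solution exists and satisfies $\Im B>0$. On this interval $A$, $G$ and $J$ denote the matrices associated with $B(t)$.

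\subsection{Evolution of the centre and the metric}
Let us express the Riccati equation in terms of $A$. With $M:=BH_{pp}+H_{qp}$ and $A\Omega=-(B,\,I)$, equation \eqref{eq:B} becomes
\begin{equation}\label{eq:Adot}
\dot A+A\Omega H=-\big(M,\;\dot B+BH_{pq}+H_{qq}\big)=-MA\,.
\end{equation}
Every solution of \eqref{eq:z} therefore satisfies
\begin{equation}\label{eq:Az}
\frac{\ud}{\ud t}(Az)=-MAz\,.
\end{equation}
This is all that is needed to pass from one description to the other.

\begin{thm}\label{thm:dyn}
Let $z(t)$ be any complex solution of \eqref{eq:z}. Then $Z(t)=P_{J(t)}(z(t))$ and $G(t)$ solve \eqref{eq:Z} and \eqref{eq:Gdot} on $[0,T)$. Equivalently, with the real matrix $K:=\Omega\Re H+J\Omega\Im H$,
\begin{equation}\label{eq:Lax}
\dot Z=KZ\,,\qquad \dot J=KJ-JK\,.
\end{equation}
\end{thm}

\begin{proof}
We differentiate $AZ=Az$ and use \eqref{eq:Az}, \eqref{eq:Adot} and \eqref{eq:key} in turn:
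\begin{equation}
A\dot Z=-MAZ-\dot AZ=A\Omega HZ=AKZ\,.
\end{equation}
Both $\dot Z$ and $KZ$ are real, so they are equal. Now $\ui z$ solves \eqref{eq:z} as well, and its projection is $JZ$. Hence $\frac{\ud}{\ud t}(JZ)=KJZ$, that is, $\dot JZ=(KJ-JK)Z$. At any given time $z=Z$ can be prescribed to be an arbitrary real vector, and \eqref{eq:Lax} follows.

Since $J\Omega=G^{-1}$, the first equation in \eqref{eq:Lax} is \eqref{eq:Z}. The second, multiplied by $\Omega$, reads $\dot G=-\Omega K\Omega G-GK$, which is \eqref{eq:Gdot}.
\end{proof}

Solutions of \eqref{eq:Z} and \eqref{eq:Gdot} are determined by their initial values. So, conversely, every real trajectory whose initial metric belongs to $B_0$ is obtained in this way on $[0,T)$. The second equation in \eqref{eq:Lax} says that the real flow transports the complex structure. In \cite{GS12} it is found by differentiating an explicit conjugation formula for $J(t)$, and Burns, Lupercio and Uribe \cite{BLU13} derive its analogue on K\"ahler manifolds from the holomorphy of the real flow.

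The usual solution formula for $B$ and the meaning of $T$ can also be read off from \eqref{eq:Az}. Let $S(t)$ solve $\dot S=\Omega HS$ with $S(0)=I$. We call a subspace positive if $h(z):=\frac{\ui}{2}z\cdot\Omega\bar z=\Im(p\cdot\bar q)$ is positive on its non-zero vectors. Since $h(Bq,q)=\bar q\cdot\Im B\,q$ for symmetric $B$, the space $L_B$ is positive exactly when $\Im B>0$.

\begin{lem}\label{lem:T}
For $t\in[0,T)$ we have $S(t)L_{B_0}=L_{B(t)}$ and
\begin{equation}\label{eq:Moebius}
B(t)=(S_{pp}B_0+S_{pq})(S_{qp}B_0+S_{qq})^{-1}\,.
\end{equation}
If $T<\infty$, then $S(T)L_{B_0}$ is not positive. If $\Im H\leq0$ for all $t$, then $T=\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:Az}, $Az$ vanishes at time $t$ if and only if it vanishes at time $0$, which is the first claim. A positive subspace contains no vector $(p,0)\neq0$. So $S_{qp}B_0+S_{qq}$ is invertible whenever $SL_{B_0}$ is positive, and \eqref{eq:Moebius} follows. If $T<\infty$ and $S(T)L_{B_0}$ were positive, then \eqref{eq:Moebius} would have a limit with positive imaginary part at $T$, and $B$ could be continued beyond $T$. Finally, as in \cite{GS12}, we compute from \eqref{eq:z} that $\frac{\ud}{\ud t}h(z)=\frac{\ui}{2}z\cdot(H-\bar H)\bar z=-z\cdot\Im H\,\bar z$. Thus positivity is never lost if $\Im H\leq0$.
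\end{proof}

\subsection{Evolution of the state}
It remains to attach these trajectories to a solution of the Schr\"odinger equation. The Weyl quantisation of $\cH$ is $\hat\cH=\frac12\hat z\cdot H\hat z$, where $\hat z=(-\ui\hbar\nabla,x)$.

\begin{thm}\label{thm:quantum}
Let $z(t)$ and $Z(t)$ be as in Theorem \ref{thm:dyn}, and define $\alpha$ by $\alpha(0)=0$ and
\begin{equation}\label{eq:alpha}
\dot\alpha=\frac1\hbar[p\cdot\dot q-\cH(z)]+\frac{\ui}{2}\tr M+\frac{\ui}{4}\tr(Y^{-1}\dot Y)\,.
\end{equation}
Then $\psi(t)=\ue^{\ui\alpha(t)}\psi_{z(t)}^{B(t)}$ solves $\ui\hbar\pa_t\psi=\hat\cH\psi$ on $[0,T)$. Its Wigner function is
\begin{equation}\label{eq:Wt}
W(t,z')=\frac{\ue^{-\beta(t)}}{(\pi\hbar)^n}\,\ue^{-\frac1\hbar(z'-Z(t))\cdot G(t)(z'-Z(t))}\,,
\end{equation}
where $\beta=2\Im\alpha+\frac2\hbar\Im\sigma(z,Z)$ satisfies
\begin{equation}\label{eq:beta}
\dot\beta=-\frac1\hbar Z\cdot\Im H\,Z-\frac12\tr(G^{-1}\Im H)\,.
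\end{equation}
\end{thm}

\begin{proof}
The first claim is the usual substitution \cite{Hel75}. With $u=x-q$ we have $(\nabla\phi_z,x)=z+(Bu,u)$, and differentiation gives
\begin{align}
\frac{\hat\cH\psi}{\psi}&=\cH(z)-\frac{\ui\hbar}{2}\tr M+(Bu,u)\cdot Hz+\cH(Bu,u)\,,\\
\frac{\ui\hbar\pa_t\psi}{\psi}&=p\cdot\dot q-\hbar\dot\alpha+\frac{\ui\hbar}{4}\tr(Y^{-1}\dot Y)+u\cdot(B\dot q-\dot p)-\frac12u\cdot\dot Bu\,.
\end{align}
The terms of degree $0$, $1$ and $2$ in $u$ agree by \eqref{eq:alpha}, \eqref{eq:z} and \eqref{eq:B}, respectively. Theorem \ref{thm:proj} then gives \eqref{eq:Wt} and $\|\psi\|^2=\ue^{-\beta}$. The expectation value of a Weyl operator is the integral of its symbol against $W$, so
\begin{equation}
-\dot\beta\,\ue^{-\beta}=\frac2\hbar\Im\int\bar\psi\,\hat\cH\psi\,\ud x=\frac1\hbar\int (z'\cdot\Im H\,z')\,W(t,z')\,\ud z'\,.
\end{equation}
As $\ue^{\beta}W$ is a probability density with mean $Z$ and covariance $\frac\hbar2G^{-1}$, this is \eqref{eq:beta}.
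\end{proof}

The two scalar equations differ slightly from those printed in the arXiv version of \cite{GS12}. The equation for $\alpha$ given there corresponds to a prefactor $(\det B)^{1/4}$ in place of $(\det\Im B)^{1/4}$. The first term of the equation for $\beta$ carries an extra factor $2$ there, while \eqref{eq:beta} agrees with the later paper \cite{GKRS15}. Neither point affects Theorems \ref{thm:proj} and \ref{thm:dyn}.

Let us illustrate the use of $A$ with an example from \cite{GS12}. Take $n=1$, $\cH=\ui q^2/2$, $B_0=\ui b$ with $b>0$, and a real initial centre $(0,Q_0)$. Then $B=\ui(b-t)$, so $T=b$. Since $M=0$, the quantity $Az=-\ui bQ_0$ is conserved, and \eqref{eq:char} becomes $P-\ui(b-t)Q=-\ui bQ_0$. Hence
\begin{equation}
P=0\,,\qquad Q=\frac{b}{b-t}\,Q_0\,.
\end{equation}
For $Q_0\neq0$ the real centre escapes to infinity as $t\to b$, although the complex centre $z=(-\ui tQ_0,Q_0)$ stays bounded. This is the time at which $A$ ceases to be injective on real vectors.

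\section{Summary}
Up to a constant factor, a Gaussian coherent state depends on its centre only through $Az=p-Bq$, and the complex structure of the state satisfies
\begin{equation}
AJ=\ui A\,.
\end{equation}
Replacing $\ui$ by $J$ in the centre therefore changes the state only by a constant, which is found at the midpoint of the two positions. This is the projection theorem of Graefe and Schubert, in every dimension and for every admissible width matrix and complex centre. The same replacement in the Hamiltonian matrix $\Omega H$ gives the real equation of motion for the centre, and applying that equation to the trajectory $\ui z$ gives the equation for the metric.

\end{document}
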